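\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\partial}

\title{On the Caccetta--H\"aggkvist Conjecture without Small Forbidden Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triangle case of the Caccetta--H\"aggkvist conjecture states that an oriented graph on $n$ vertices with no directed triangle has a vertex of outdegree at most $\frac{n-1}{3}$. Razborov proved this for graphs that omit three induced subgraphs on four vertices.

We prove it for a larger hereditary class, in which all three of these subgraphs, and indeed all triangle-free oriented graphs on five vertices, may occur. For instance, it suffices that no directed cycle in the out-neighborhood of a vertex is split by a non-neighbor of that vertex. We also show that the extremal graphs in our class are exactly the known recursive examples. Both results come from a sharp inequality between outdegrees and the number of non-adjacent pairs.
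\end{abstract}

\section{Introduction}\label{intro}

When an extremal problem has many optimal configurations, a reasonable intermediate goal is to solve it in a class that contains all of them, and then to enlarge the class. We do this for the triangle case of the conjecture of Caccetta and H\"aggkvist \cite{CH}: every oriented graph ({\em orgraph}) on $n$ vertices with no directed triangle $\vec C_3$ should have a vertex of outdegree at most $\frac{n-1}{3}$. The bound is attained by the circulants of Behzad, Chartrand and Wall \cite{BCW}, by their lexicographic products \cite{Bon}, and by the more general recursive examples in \cite{Raz}.

The conjecture is open. After improvements in \cite{CH,Bon,Shen,HHK}, Hladk\'y, Kr\'al' and Norin \cite{HKN} showed that minimum outdegree $0.3465n$ forces a triangle; de Joannis de Verclos, Sereni and Volec have announced $0.3388n$. The exact bound is known for orgraphs of independence number two \cite{Lic} and for orgraphs with no transitive tournament on five vertices \cite{Grz}. Seymour's second neighborhood conjecture has recently been proved \cite{OAI,BCCT,CFZ}. It yields a triangle when the indegrees, as well as the outdegrees, are at least $n/3$. We do not use this result.

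The closest earlier work is that of Razborov \cite{Raz}, whose class contains all known extremal examples. He proved the conjecture for orgraphs that omit three induced subgraphs on four vertices: the Twisted Circle, the In-Pendant and the Out-Pendant. He asked whether some or all of these restrictions can be removed.

\medskip
We strengthen his theorem in three ways.

First, we replace the three restrictions by one weaker condition, which we call {\em tameness}. It holds, in particular, in every $\vec C_3$-free orgraph without a {\em split wheel}. A split wheel consists of a directed cycle, a vertex $u$ that dominates the cycle, and a non-neighbor of $u$ that is dominated by some but not all vertices of the cycle. It has at least six vertices, so no $\vec C_3$-free orgraph on five or fewer vertices is forbidden. Tameness also holds when only the Out-Pendant is excluded (Theorem~\ref{forbidden}).

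Second, we determine the cases of equality. The recursive examples in \cite{Raz} were offered as a list of all known ones. We prove that the list is complete for tame orgraphs (Theorem~\ref{main}). To our knowledge this is new even under Razborov's hypotheses.

Third, we prove a stronger inequality that needs no degree assumption (Theorem~\ref{weighted}). It implies, for example, that a tame orgraph on $n$ vertices of minimum outdegree $\delta$ has at least $\frac16((3\delta+1)^2-n)$ non-adjacent pairs. We do not prove the conjecture in full.

\medskip
Our argument starts, like those in \cite{CH,Raz}, by applying induction inside an out-neighborhood. If every out-neighborhood had a sink, every vertex would have at least $\delta$ non-neighbors, and the conjecture would follow by counting pairs. In the recursive examples, out-neighborhoods end in whole blocks rather than in sinks, and each block causes a loss in this count. Razborov cancels such losses along a cycle of critical edges. We average over all vertices instead, and pay for each loss with two supplies of non-adjacent pairs. One comes from the block itself, and the other from the vertices whose out-neighborhoods end in it. Theorem~\ref{weighted} is strong enough to bound both supplies by induction.

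\section{Extremal configurations}\label{extremal}

Orgraphs are finite and nonempty, with no loops, parallel edges or opposite edges. Cycles and walks are directed. If there is an edge from $u$ to $v$, we write $u\to v$ and say that $u$ {\em dominates} $v$. Two distinct non-adjacent vertices are {\em independent}. The sets of out-neighbors and in-neighbors of $v$ are $N^+(v)$ and $N^-(v)$, and $I(v)$ is the set of vertices independent of $v$. The orgraph induced on $X$ is $\Gamma|_X$, and $\bd X$ is the set of vertices outside $X$ that have an in-neighbor in $X$.

\begin{conjecture}[Caccetta--H\"aggkvist]\label{ch}
Every $\vec C_3$-free orgraph on $n$ vertices has a vertex of outdegree at most $\frac{n-1}{3}$.
\end{conjecture}

For $h\ge1$, let $B_h$ be the orgraph on $\mathbb Z_{3h+1}$ in which $i\to j$ if and only if $j-i\in\{1,\dots,h\}$. To {\em substitute} disjoint orgraphs $\Gamma_i$ for the vertices $i$ of an orgraph $Q$ is to take their union and add all edges from $\Gamma_i$ to $\Gamma_j$ whenever $i\to j$ in $Q$.

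\begin{definition}
The one-vertex orgraph is {\em circular}. If $h\ge1$ and $\Gamma_0,\dots,\Gamma_{3h}$ are circular orgraphs with the same number of vertices, then the result of substituting them for the vertices of $B_h$ is {\em circular}.
\end{definition}

These are the finite unweighted examples of \cite[\S2]{Raz}. By induction, a circular orgraph on $n$ vertices is $\vec C_3$-free and has all outdegrees equal to $\frac{n-1}{3}$. As shown in \cite{Bon,Raz}, it contains none of the following orgraphs on $\{a,b,c,d\}$ as an induced subgraph:
\[
\begin{array}{ll}
\text{Twisted Circle:} & a\to b\to c\to d,\quad a\to d;\\
\text{In-Pendant:} & a\to b\to c,\quad a\to c,\quad d\to b;\\
\text{Out-Pendant:} & a\to b\to c,\quad a\to c,\quad b\to d.
\end{array}
\]
Reversing all edges exchanges the two pendants.

\section{Main results}\label{results}

\begin{definition}
A nonempty set $Y$ of vertices is an {\em out-module} if every vertex of $Y$ dominates every vertex of $\bd Y$. A {\em tip} of a vertex $u$ is an out-module $Y$ such that
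\[
u\notin Y,\qquad N^+(u)\cap Y\ne\emptyset,\qquad N^+(u)\cap\bd Y=\emptyset .
\]
An orgraph is {\em tame} if it is $\vec C_3$-free and, in each of its strongly connected induced subgraphs with at least two vertices, every vertex has a tip.
\end{definition}

Tameness passes to induced subgraphs. Every singleton is an out-module, and $\{x\}$ is a tip of $u$ exactly when $x$ is a sink of $\Gamma|_{N^+(u)}$.

\begin{theorem}\label{main}
Let $\Gamma$ be a tame orgraph on $n$ vertices with minimum outdegree $\delta$.
\begin{enumerate}
\item[(a)] We have $\delta\le\frac{n-1}{3}$. Some vertex also has indegree at most $\frac{n-1}{3}$.
\item[(b)] We have $\delta=\frac{n-1}{3}$ if and only if $\Gamma$ is circular.
\item[(c)] There are at least $\frac16\bigl((3\delta+1)^2-n\bigr)$ unordered independent pairs in $\Gamma$.
\end{enumerate}
\end{theorem}

The next theorem relates tameness to forbidden subgraphs. Recall that a split wheel consists of a vertex $u$, a cycle $C$ in $N^+(u)$, and a vertex $s\in I(u)$ that is dominated by some but not all vertices of $C$. The cycle may have chords.

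\begin{theorem}\label{forbidden}
A $\vec C_3$-free orgraph is tame if it has no split wheel. It is also tame if it has no induced Out-Pendant.
\end{theorem}

\begin{proof}
Both assumptions pass to induced subgraphs, so it suffices to find a tip for any vertex $u$ with $N^+(u)\neq\emptyset$. Let $X$ be a strong component of $\Gamma|_{N^+(u)}$ with no edge to the rest of $N^+(u)$. Then $\bd X\subseteq I(u)$. Let $O\subseteq\bd X$ be the set of common out-neighbors of all vertices of $X$. If $O=\bd X$, then $X$ is a tip of $u$. So assume $O\neq\bd X$; in particular $X$ has more than one vertex. Since $\Gamma|_X$ is strongly connected,
\begin{equation}\label{splitedge}
\text{for each $s\in\bd X\setminus O$ there is an edge $v\to x$ in $X$ with $v\to s$ and $x\not\to s$.}
\end{equation}
This edge lies on a cycle in $X$, which forms a split wheel with $u$ and $s$. This proves the first assertion.

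Now suppose that there is no induced Out-Pendant. As there is no triangle either, this gives the following rule:
\begin{equation}\label{rule}
\text{if $a\to b$ and $c,d\in N^+(b)$ are independent, then $a\to c$ if and only if $a\to d$.}
\end{equation}
Say that a walk $y_0\to\dots\to y_k$, where $k\ge0$, is {\em guarded by} $x\in X$ if $y_0\in X$ and every $y_i$ dominates $x$. Let $Y$ be the set of last vertices of guarded walks. Then $X\subseteq Y$. Also $Y\cap O=\emptyset$, since a vertex of $O$ has no out-neighbor in $X$. The following three steps show that $Y$ is a tip of $u$, with $\bd Y=O$.

\smallskip
{\em Step 1: $\bd Y\subseteq O$.} Suppose that $s\in\bd Y\setminus O$. If $s\in\bd X$, take $v$ and $x$ from \eqref{splitedge}. Since $u$ dominates $v$ and $x$ but not $s$, rule \eqref{rule} shows that $x$ and $s$ are adjacent. So $s\to x$, and the walk $v\to s$ is guarded, contrary to $s\notin Y$.

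If $s\notin\bd X$, take a walk $y_0\to\dots\to y_k$ guarded by some $x$, with $y_k\to s$. We have $x\not\to s$ because $s\notin\bd X$, and $s\not\to x$ because $s\notin Y$. Repeated use of \eqref{rule} for the pair $x,s$ gives $y_{k-1}\to s,\dots,y_0\to s$. This contradicts $s\notin\bd X$.

\smallskip
{\em Step 2: every vertex of $Y$ dominates every $o\in O$.} Otherwise take a shortest guarded walk with $y_k\not\to o$, and let $x$ guard it. Then $k\ge1$, and $y_0,\dots,y_{k-1}$ dominate $o$. An edge $o\to y_k$ would form a triangle with $x$, so $o$ and $y_k$ are independent. From each vertex of $X$ there is a walk to $y_{k-1}$ all of whose vertices dominate $o$. Applying \eqref{rule} backwards along it, we see that all of its vertices dominate $y_k$. Thus $y_k\in O$, a contradiction.

\smallskip
{\em Step 3: $u\notin Y$.} Suppose that $u=y_k$ for a walk guarded by $x$. Let $A$ be the component containing $x$ of the graph on $X$ whose edges are the independent pairs. If $y_i$ dominates all of $A$ and $i\geq1$, then so does $y_{i-1}$, by \eqref{rule} and because $y_{i-1}\to x$. Since $u$ dominates all of $A$, so does $y_0$.

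Hence the set $A'$ of vertices of $X$ that dominate all of $A$ is nonempty. Suppose that $v'\in X$ and $v'\to v\in A'$. Then $v'\notin A$, so $v'$ is adjacent to every vertex of $A$. An edge from $A$ to $v'$ would form a triangle with $v$, so $v'\in A'$. Strong connectivity now gives $A'=X$, which is impossible because $x\notin A'$.
\end{proof}

Thus Razborov's orgraphs are tame, and Theorem~\ref{main} contains his theorem. The indegree statement in part (a) lets us reverse all edges, which gives the following.

\begin{corollary}
Every counterexample to Conjecture~\ref{ch} contains a split wheel, the reverse of a split wheel, an induced Out-Pendant and an induced In-Pendant.
\end{corollary}

The $\vec C_3$-free orgraphs without split wheels include all those on at most five vertices and all those whose out-neighborhoods are acyclic. They are also closed under substitution. Indeed, consider a split wheel $(u,C,s)$ in an orgraph obtained by substitution into $Q$. If $C$ lies in one part, then so do $s$ and $u$. Otherwise $C$ avoids the parts of $u$ and $s$, these two parts are different, and some cycle in the projection of $C$ gives a split wheel in $Q$.

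\section{Weights}\label{weights}

Give each vertex $v$ of $\Gamma$ a weight $w(v)>0$, and put $w(X)=\sum_{v\in X}w(v)$ and $V=V(\Gamma)$. For $v\in X\subseteq V$ define
\begin{align*}
d_X(v)&=w(N^+(v)\cap X)+\tfrac13w(v), &
m_X(v)&=\min\{d_X(x): x\in\{v\}\cup(N^+(v)\cap X)\},\\
z_X(v)&=w(I(v)\cap X)+\tfrac13w(v), &
g_X(v)&=d_X(v)-m_X(v)\ \ge 0 .
\end{align*}
We omit the subscript when $X=V$. The terms $\frac13w(v)$ treat each vertex as if it were a large circular orgraph, and they remove all lower-order terms from the calculation.

Let $D(X)$, $Z(X)$, $M(X)$ and $G(X)$ be the sums over $v\in X$ of $w(v)d_X(v)$, $w(v)z_X(v)$, $w(v)m_X(v)$ and $w(v)g_X(v)$, respectively. Counting pairs gives
\begin{equation}\label{pairs}
2D(X)+Z(X)=w(X)^2 .
\end{equation}
Finally, let $\rho(X)=\sqrt{Z(X)/3}$. Note that $\rho(X)\le\rho(X')$ whenever $X\subseteq X'$.

\begin{theorem}\label{weighted}
For every tame orgraph and all positive weights, $M(V)\le w(V)\rho(V)$.
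\end{theorem}

We shall use this inequality in several forms.

\begin{claim}\label{forms}
For a nonempty set $X$, the inequality $M(X)\le w(X)\rho(X)$ is equivalent to
\begin{equation}\label{linear}
6\lambda M(X)\le 3Z(X)+\lambda^2w(X)^2\qquad\text{for all }0<\lambda\le1 .
\end{equation}
If it holds, then
\begin{enumerate}
\item[(i)] $M(X)\le\frac13w(X)^2$;
\item[(ii)] some $x\in X$ has $d_X(x)\le\min\{\rho(X),\frac13w(X)\}$;
\item[(iii)] $(1+\lambda)Z(X)+2\lambda G(X)\ge\frac13\lambda(3-\lambda)w(X)^2$ for all $0<\lambda\le1$.
\end{enumerate}
\end{claim}

\begin{proof}
We omit the argument $X$. If $M\le w\rho$, then \eqref{linear} follows from $6\lambda w\rho\le9\rho^2+\lambda^2w^2$. Conversely, assume \eqref{linear}. The case $\lambda=1$ and \eqref{pairs} give $6M\le4w^2-6D\le4w^2-6M$, which is (i). We may therefore take $\lambda=3M/w^2$ in \eqref{linear}, and this gives $3M^2\le Zw^2$, as required.

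Part (ii) holds because $\min_x d_X(x)\le M/w$. For (iii), substitute $M=\frac12(w^2-Z)-G$ into \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a),(c), assuming Theorem~\ref{weighted}]
Take unit weights. Claim~\ref{forms}(ii) gives $\delta+\frac13\le\frac n3$ and $\delta+\frac13\le\rho(V)$. If $\gamma$ is the number of unordered independent pairs, then $3\rho(V)^2=2\gamma+\frac n3$. This proves (c) and the first statement of (a).

For the indegrees we use Nash's theorem on symmetric equilibria \cite{Nash}: for every real square matrix $P$ there are a probability vector $\mu$ and a number $c$ such that $(P\mu)_v\le c$ for all $v$, with equality whenever $\mu(v)>0$. Apply it with $(P\mu)_v=\mu(N^+(v))+\frac13\mu(v)$. The support of $\mu$ induces a tame orgraph, so Claim~\ref{forms}(ii) with weights $\mu$ gives $c\le\frac13$. Summing over all $v\in V$, we get
\[
\sum_{x\in V}\mu(x)\bigl(|N^-(x)|+\tfrac13\bigr)\le\frac n3 .
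\]
Hence some vertex has indegree at most $\frac{n-1}{3}$.
\end{proof}

\section{Proof of Theorem~\ref{weighted}}\label{proof}

We argue by induction on the number of vertices. Fix a weighted tame orgraph $\Gamma$ and a number $0<\lambda\le1$. We may assume that the conclusions of Claim~\ref{forms} hold for all nonempty proper subsets of $V$, and we must prove \eqref{linear} for $X=V$.

In Claims~\ref{blocks}--\ref{inside} we assume that $\Gamma$ is strongly connected and has at least two vertices. Then every out-module $Y\ne V$ has $\bd Y\ne\emptyset$. Call the maximal out-modules different from $V$ {\em blocks}.

\begin{claim}\label{blocks}
The blocks partition $V$. To each block $B$ we can assign a block $f(B)\neq B$ such that
\begin{equation}\label{f}
f(B)\cap\bd B\ne\emptyset\qquad\text{and}\qquad \bd f(B)\cap(B\cup\bd B)=\emptyset .
\end{equation}
\end{claim}

\begin{proof}
Every vertex lies in a block, since singletons are out-modules. Suppose that two blocks $B,B'$ share a vertex $v$. Every vertex of $B\cup B'$ has the same out-neighbors outside $B\cup B'$ as $v$, so $B\cup B'$ is an out-module. If $B\ne B'$, maximality gives $B\cup B'=V$. Take $a\in\bd B$ and $b\in\bd B'$. Then $a\in B'$ and $b\in B$, so $b\to a$ and $a\to b$, a contradiction.

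Now take $u\in B$ and a tip $Y$ of $u$, and let $f(B)$ be the block containing $Y$. Then $\bd f(B)\subseteq\bd Y$, so $\bd f(B)$ is disjoint from $N^+(u)$, which contains the nonempty set $\bd B$. In particular $f(B)\ne B$. An out-neighbor $x$ of $u$ in $Y$ therefore lies in $f(B)\cap\bd B$. Finally, $x$ is dominated by all of $B$ and dominates all of $\bd f(B)$, so $\bd f(B)\cap B=\emptyset$.
\end{proof}

For a vertex $u$ in a block $B$, put
\[
Y(u)=f(B),\qquad T(u)=\bd f(B),\qquad y(u)=w\bigl(Y(u)\setminus N^+(u)\bigr).
\]
By \eqref{f}, $u$ has an out-neighbor in $Y(u)$ and none in $T(u)$. That out-neighbor dominates all of $T(u)$, so $T(u)\subseteq I(u)$. Hence
\begin{equation}\label{extra}
z(u)=w(T(u))+e(u),\qquad\text{where}\quad e(u)=w\bigl(I(u)\setminus T(u)\bigr)+\tfrac13w(u).
\end{equation}
The next claim bounds the amount by which $w(T(u))$ can fall short of $m(u)$. The two claims after it give lower bounds on the surplus $e$.

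\begin{claim}\label{loss}
For every vertex $u$ we have $m(u)\le w(T(u))+\rho(Y(u))+y(u)$.
\end{claim}

\begin{proof}
Let $X=N^+(u)\cap Y(u)$. By induction, some $x\in X$ has $d_X(x)\le\rho(X)\le\rho(Y(u))$. The out-neighbors of $x$ outside $X$ lie in $T(u)\cup(Y(u)\setminus X)$, and $m(u)\le d(x)$.
\end{proof}

\begin{claim}\label{behind}
Let $Y$ be a block, and let $S$ be any set of vertices $u$ with $Y(u)=Y$. Then
\[
\sum_{u\in S}w(u)\bigl((1+\lambda)e(u)+2\lambda g(u)\bigr)\ge\tfrac13\lambda(3-\lambda)w(S)^2 .
\]
\end{claim}

\begin{proof}
Assume $S\ne\emptyset$. The set $S$ is disjoint from $Y$, so it is a proper subset of $V$. By \eqref{f}, no vertex of $S$ lies in $\bd Y$ or has an out-neighbor there.

For $u\in S$, choose $u'\in\{u\}\cup(N^+(u)\cap S)$ with $d_S(u')=m_S(u)$, and let
\[
H=N^+(u')\setminus\bigl(S\cup N^+(u)\bigr).
\]
Since $\Gamma$ is $\vec C_3$-free, $H\subseteq I(u)$. The sets $H$ and $I(u)\cap S$ are disjoint, and both avoid $T(u)=\bd Y$. Therefore $e(u)\ge z_S(u)+w(H)$. Moreover,
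\begin{align*}
w(H)&\ge w(N^+(u')\setminus S)-w(N^+(u)\setminus S)\\
&=\bigl(d(u')-d_S(u')\bigr)-\bigl(d(u)-d_S(u)\bigr)\ \ge\ g_S(u)-g(u),
\end{align*}
because $d(u')\ge m(u)$. As $1+\lambda\ge2\lambda$, it follows that
\[
(1+\lambda)e(u)+2\lambda g(u)\ge(1+\lambda)z_S(u)+2\lambda g_S(u).
\]
Multiply by $w(u)$, sum over $S$, and apply Claim~\ref{forms}(iii) to $S$.
\end{proof}

\begin{claim}\label{inside}
With $Y$ ranging over all blocks,
\[
\sum_{u\in V}w(u)e(u)\ge\sum_YZ(Y)+2\sum_{u\in V}w(u)y(u).
\]
\end{claim}

\begin{proof}
Call an ordered independent pair $(u,v)$ {\em spare} if $v\notin T(u)$. The left-hand side equals $\frac13\sum_uw(u)^2$ plus the sum of $w(u)w(v)$ over all spare pairs. By \eqref{f}, every independent pair inside a block is spare. These pairs and the terms $\frac13w(u)^2$ contribute $\sum_YZ(Y)$.

Now let $u$ lie in a block $B$, let $Y=f(B)$, and let $v\in Y\setminus N^+(u)$. Since $u\notin\bd Y$, the vertices $u$ and $v$ are independent. The pair $(u,v)$ is spare because $v\notin\bd Y$. The pair $(v,u)$ is spare as well. To see this, take $v'\in Y\cap N^+(u)$ and $x\in f(Y)\cap\bd Y$. If $u\in T(v)=\bd f(Y)$, then $u\to v'\to x\to u$ is a triangle.

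These pairs contribute $2\sum_uw(u)y(u)$, provided that none is counted twice. A pair counted twice would give $f(B)=Y$ and $f(Y)=B$. But then a vertex of $Y\cap\bd B$ and a vertex of $B\cap\bd Y$ would dominate each other.
\end{proof}

We now combine the three estimates. We do so for an arbitrary set $R$ of vertices, since this is needed for orgraphs that are not strongly connected.

\begin{claim}\label{crucial}
If $\Gamma$ is strongly connected, then for every $R\subseteq V$,
\[
6\lambda\sum_{u\in R}w(u)m(u)\le3Z(V)+\lambda^2\bigl(w(R)^2+2w(R)w(V\setminus R)\bigr).
\]
\end{claim}

\begin{proof}
For a single vertex this follows from $2\lambda\le1+\lambda^2$, so assume that there are at least two. Counting pairs as in \eqref{pairs} gives
\[
\sum_{u\in R}w(u)\bigl(z(u)+2d(u)\bigr)\le w(R)^2+2w(R)w(V\setminus R).
\]
Since $d=m+g$, it is enough to prove that
\[
\Xi:=3Z(V)+\sum_{u\in R}w(u)\bigl(\lambda^2z(u)+2\lambda^2g(u)-2\lambda(3-\lambda)m(u)\bigr)
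\]
is nonnegative. By \eqref{extra},
\[
3Z(V)\ge\sum_{u\in R}w(u)\bigl(3w(T(u))+\lambda e(u)\bigr)+(3-\lambda)\sum_{u\in V}w(u)e(u).
\]
Insert this into $\Xi$, expand $z(u)$ by \eqref{extra}, and bound $m(u)$ by Claim~\ref{loss}. The coefficient of $w(u)w(T(u))$ becomes $3+\lambda^2-2\lambda(3-\lambda)=3(1-\lambda)^2\ge0$, so these terms may be dropped. We obtain
\begin{align*}
\Xi\ge{}&\lambda\sum_{u\in R}w(u)\bigl((1+\lambda)e(u)+2\lambda g(u)\bigr)+(3-\lambda)\sum_{u\in V}w(u)e(u)\\
&-2\lambda(3-\lambda)\sum_{u\in R}w(u)\bigl(\rho(Y(u))+y(u)\bigr).
\end{align*}
For a block $Y$, let $s_Y$ be the weight of $\{u\in R:Y(u)=Y\}$. Apply Claim~\ref{behind} to each of these sets in the first sum, and Claim~\ref{inside} to the second sum. Because $\lambda\le1$, the terms containing $y$ have a nonnegative total. Hence
\[
\Xi\ge(3-\lambda)\sum_Y\Bigl(\tfrac13\lambda^2s_Y^2+3\rho(Y)^2-2\lambda s_Y\rho(Y)\Bigr)
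=\frac{3-\lambda}{3}\sum_Y\bigl(\lambda s_Y-3\rho(Y)\bigr)^2\ge0 .\qedhere
\]
\end{proof}

If $\Gamma$ is strongly connected, Claim~\ref{crucial} with $R=V$ is the required inequality \eqref{linear}.

Otherwise, let $C$ be a strong component that no edge enters, and let $K=V\setminus C\neq\emptyset$. Let $S$ be the set of vertices of $C$ with an out-neighbor in $K$, and let $R=C\setminus S$. For $u\in C$ put $k(u)=w(K\setminus N^+(u))$. No edge goes from $K$ to $C$, so
\[
Z(V)=Z(K)+Z(C)+2\sum_{u\in C}w(u)k(u).
\]
We bound $m$ on each of the three sets.
\begin{itemize}
\item On $K$ we have $m=m_K$, and $M(K)\le w(K)\rho(K)$ by induction.
\item For $u\in S$, apply Claim~\ref{forms}(ii) to $N^+(u)\cap K$, as in the proof of Claim~\ref{loss}. This gives $m(u)\le\rho(K)+k(u)$.
\item For $u\in R$ we have $m(u)\le m_C(u)+w(K)=m_C(u)+k(u)$.
\end{itemize}
Consequently,
\[
6\lambda M(V)\le6\lambda\rho(K)\,w(K\cup S)+6\lambda\sum_{u\in R}w(u)m_C(u)+6\sum_{u\in C}w(u)k(u).
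\]
The first term is at most $3Z(K)+\lambda^2w(K\cup S)^2$. By Claim~\ref{crucial} applied to $\Gamma|_C$, the second is at most $3Z(C)+\lambda^2\bigl(w(R)^2+2w(R)w(S)\bigr)$. The total is therefore at most $3Z(V)+\lambda^2w(V)^2$. This completes the proof of Theorem~\ref{weighted}.\qed

\section{The case of equality}\label{equality}

It remains to prove Theorem~\ref{main}(b). Circular orgraphs attain the bound. For the converse, use unit weights and induction on $n$. Let $\Gamma$ be tame, with $n\ge2$ and $d(v)\ge n/3$ for all $v$.

Then $M(V)\ge n^2/3$, so Theorem~\ref{weighted} gives $Z(V)\ge n^2/3$, and \eqref{pairs} gives $D(V)\le n^2/3$. It follows that $d(v)=m(v)=n/3$ for all $v$, and that $Z(V)=M(V)$. A strong component $X$ that no edge leaves contains a vertex with $d(x)\le|X|/3$, so $\Gamma$ is strongly connected. We may thus use the notation of Section~\ref{proof}.

\begin{claim}\label{quotient}
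The map $f$ is a permutation of the blocks and preserves their sizes. Each block induces a circular orgraph. The orgraph $\Gamma$ is obtained by substituting the blocks into an orgraph $Q$ whose adjacency matrix $A$ satisfies
\begin{equation}\label{matrix}
A(a,f(a))=1,\qquad A(a,b)+A(b,a)+A(f(a),b)=
\begin{cases}1,&a\ne b,\\0,&a=b.\end{cases}
\end{equation}
\end{claim}

\begin{proof}
Let $s_Y$ be the number of vertices $u$ with $Y(u)=Y$, and put $E=\sum_ue(u)$. Since $Z(V)=M(V)$, Claim~\ref{loss} and \eqref{extra} give
\[
E\le\sum_Ys_Y\rho(Y)+\sum_uy(u).
\]
Claim~\ref{behind} with $\lambda=1$ and Claim~\ref{inside} give
\[
E\ge\tfrac13\sum_Ys_Y^2\qquad\text{and}\qquad E\ge3\sum_Y\rho(Y)^2+2\sum_uy(u).
\]
The average of these two lower bounds exceeds the upper bound by $\frac16\sum_Y(s_Y-3\rho(Y))^2$. Hence $s_Y=3\rho(Y)>0$ for every block, and equality holds in all three estimates. Comparing the two lower bounds, we find that $y(u)=0$ for all $u$ and that $E=\sum_YZ(Y)$. So every spare pair lies inside a block.

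As every $s_Y$ is positive, $f$ is onto and hence a permutation. Equality in Claim~\ref{loss} gives $n/3=|\bd Y|+\rho(Y)$ for every block $Y$. Thus $d_Y(v)=\rho(Y)$ for all $v\in Y$. Now \eqref{pairs} reads $2\rho(Y)|Y|+3\rho(Y)^2=|Y|^2$, so $|Y|=3\rho(Y)=s_Y=|f^{-1}(Y)|$. In particular $d_Y(v)=|Y|/3$ for all $v\in Y$, and $\Gamma|_Y$ is circular by induction.

Let $u$ lie in a block $B$, and let $v\notin B$. Then $u\to v$ if and only if $v\in\bd B$. Since $(u,v)$ is not spare, $u$ and $v$ are independent if and only if $v\in\bd f(B)$. So the relation between $u$ and $v$ is unchanged when $u$ is replaced by another vertex of its block, and by symmetry the same holds for $v$. Thus $\Gamma$ arises by substitution into an orgraph $Q$ on the set of blocks. In $Q$ we have $a\to f(a)$, and distinct $a,b$ are independent exactly when $f(a)\to b$. This is \eqref{matrix}.
\end{proof}

\begin{claim}\label{circulant}
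The permutation $f$ is a single cycle, and $Q$ is isomorphic to $B_h$ for some $h\ge1$.
\end{claim}

\begin{proof}
Exchanging $a$ and $b$ in \eqref{matrix} shows that $A(f(a),b)=A(f(b),a)$ for all $a,b$. Equivalently, $A(b,a)=A(f(a),f^{-1}(b))$. Hence
\begin{equation}\label{recurrence}
A(a,b)+A(f(a),b)+A(f(a),f^{-1}(b))=
\begin{cases}1,&a\ne b,\\0,&a=b.\end{cases}
\end{equation}
Consider a cycle of $f$, of length $L\ge2$. For $a$ on this cycle put $x_j(a)=A(a,f^j(a))$. Then $x_0\equiv0$ and $x_1\equiv1$. For $2\le j<L$, equation \eqref{recurrence} gives
\[
x_j(a)+x_{j-1}(f(a))+x_{j-2}(f(a))=1 .
\]
So for $0\le j<L$ we have $x_j(a)=1$ if and only if $j\equiv1\pmod3$. The case $a=b$ of \eqref{recurrence} gives $x_{L-1}\equiv x_{L-2}\equiv0$, and therefore $L\equiv1\pmod3$.

Suppose that $f$ has a second cycle, of length $L'$. Sum \eqref{recurrence} over all $a$ in the first cycle and all $b$ in the second. The three terms on the left have equal sums, so $3$ divides $LL'$. This is impossible, as $L\equiv L'\equiv1\pmod 3$.

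Thus $Q$ is the circulant on $\mathbb Z_{3h+1}$ with differences $1,4,\dots,3h-2$, for some $h\geq1$. Multiplication by $h$ is an automorphism of this group, and it sends $3i+1$ to $h-i$. Hence $Q$ is isomorphic to $B_h$.
\end{proof}

By Claims~\ref{quotient} and~\ref{circulant}, the blocks all have the same size, so $\Gamma$ is circular. This completes the proof of Theorem~\ref{main}.\qed

\bigskip
Conjecture~\ref{ch} itself remains open, and we have not been able to prove it when the Twisted Circle is the only forbidden subgraph. In Section~\ref{proof}, tips are used only to construct the map $f$. We know of no $\vec C_3$-free orgraph that violates the inequality of Theorem~\ref{weighted}, and proving it without the assumption of tameness would settle the conjecture.

\begin{thebibliography}{99}

\bibitem{BCW} M.~Behzad, G.~Chartrand and C.~E.~Wall. On minimal regular digraphs with given girth. {\em Fund. Math.} 69 (1970), 227--231.

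\bibitem{Bon} J.~A.~Bondy. Counting subgraphs: a new approach to the Caccetta--H\"aggkvist conjecture. {\em Discrete Math.} 165/166 (1997), 71--80.

\bibitem{BCCT} R.~Bourneuf, P.~Charbit, S.~Coulomb and S.~Thomass\'e. A short proof of Seymour's Second Neighborhood Conjecture. arXiv:2611.32872, 2026.

\bibitem{CH} L.~Caccetta and R.~H\"aggkvist. On minimal digraphs with given girth. {\em Congr. Numer.} 21 (1978), 181--187.

\bibitem{CFZ} J.~Chang, Y.~Feng and Y.~Zhao. A two-relation inequality and the second neighbourhood conjectures of Seymour and Sullivan. arXiv:2612.38920, 2026.

\bibitem{Grz} A.~Grzesik. On the Caccetta--H\"aggkvist conjecture with a forbidden transitive tournament. {\em Electron. J. Combin.} 24(2) (2017), P2.19.

\bibitem{HHK} P.~Hamburger, P.~Haxell and A.~Kostochka. On directed triangles in digraphs. {\em Electron. J. Combin.} 14 (2007), N19.

\bibitem{HKN} J.~Hladk\'y, D.~Kr\'al' and S.~Norin. Counting flags in triangle-free digraphs. {\em Combinatorica} 37 (2017), 49--76.

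\bibitem{Lic} N.~Lichiardopol. Proof of the Caccetta--H\"aggkvist conjecture for oriented graphs with positive minimum out-degree and of independence number two. {\em Discrete Math.} 313 (2013), 1540--1542.

\bibitem{Nash} J.~Nash. Non-cooperative games. {\em Ann. of Math.} 54 (1951), 286--295.

\bibitem{OAI} OpenAI. A proof of Seymour's second-neighborhood conjecture. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Raz} A.~A.~Razborov. On the Caccetta--H\"aggkvist conjecture with forbidden subgraphs. {\em J. Graph Theory} 74 (2013), 236--248. arXiv:1107.2247.

\bibitem{Shen} J.~Shen. Directed triangles in digraphs. {\em J. Combin. Theory Ser. B} 74 (1998), 405--407.

\end{thebibliography}
\end{document}
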